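\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lmm}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of Kashio's theorem on products of special values of Barnes' multiple gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yoshida attached an invariant $X(c,\iota)$, built from Barnes' multiple gamma function, to a ray class $c$ and a real embedding $\iota$ of a totally real field.
Kashio proved that $\exp(X(c,\iota))\exp(X(c',\iota))$ is a rational power of a unit when $c$ and $c'$ differ by the complex conjugation at a real place other than $\iota$.
We give a short self-contained proof.
The required dissection of cones comes from a first-return map for the action of the units, and Yoshida's correction term is handled by the residue theorem in one variable.
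\end{abstract}

\section{Introduction.}

Let $F$ be a totally real field of degree $n\geq 2$ with real embeddings $\iota_1,\dots,\iota_n$, and let $\zeta(s,c)$ be the partial zeta function of a narrow ray class $c$.
Suppose that the place $\iota_j$ splits completely in an abelian extension $K/F$.
The rank one Stark conjecture then predicts that the product of the numbers $\exp(\zeta'(0,c))$ over a fiber of the Artin map is algebraic.
Starting from Shintani's formula \cite{Shin2}, Yoshida \cite{Yo} obtained a decomposition
\begin{equation*}
\zeta'(0,c)=X(c,\iota_1)+\dots+X(c,\iota_n).
\end{equation*}
Let $c_j$ be the class of the complex conjugation at $\iota_j$.
The main theorem of Kashio's paper \cite{Ka1}, which is Theorem \ref{main} below, gives a totally positive unit $\epsilon$ and a natural number $m$ with
\begin{equation*}
\exp(X(c,\iota_i))\exp(X(c_jc,\iota_i))=\iota_i(\epsilon)^{\frac1m}\qquad(i\neq j).
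\end{equation*}
Consequently $n-1$ of the $n$ factors of a conjectural Stark unit are algebraic.
The case $n=2$ is Yoshida's \cite[Chapter III, \S 5]{Yo}.
Yamamoto \cite{Ya} had proved a related formula for products of multiple sine functions in any degree.
The only earlier proof of the general theorem that we know is the one in \cite{Ka1}; its method is carried over to a $p$-adic setting in \cite{Ka2}.

Our purpose is to give a simpler proof.
We keep the plan of Yoshida and Kashio.
One places fundamental domains for $c$ and $c_jc$ in two adjacent orthants, writes their union as a sum of differences $P-\epsilon P$, and extends $X$ to the sets $P$, which cross the wall between the orthants.
The plan is carried out differently in three respects.
\begin{itemize}
\item In \cite[\S 4]{Ka1} the sets $P$ are prisms over faces of a specially prepared domain.
We obtain them from a first-return map, using only Dirichlet's unit theorem.
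This applies to any pair of domains, so we need neither the comparison results \cite[Lemmas 6--8]{Ka1} nor a division into cases.
\item In \cite{Ka1} the correction term $V$ is extended by means of formal multiple zeta values, and its behavior under subdivision and scaling is derived from a series of identities \cite[Lemmas 4, 5, Proposition 1]{Ka1}.
We write $V$ as a sum of residues.
Independence of the subdivision is then automatic, and scaling is a change of variable.
\item The proof in \cite{Ka1} quotes Yoshida's theorem that a certain sum of Barnes zeta values is rational.
Here that rationality follows from the same dissection in a few lines.
\end{itemize}

The paper is arranged as follows.
In \S 2 we define $X(c,\iota)$.
In \S 3 we state the theorem and deduce it from a geometric statement, Lemma \ref{key}, which strengthens \cite[Lemma 3]{Ka1}.
We use there the additivity of rational functions attached to cones, an idea familiar from the theory of Shintani cocycles (see \cite{CDG}).
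In \S 4 we prove Lemma \ref{key} by combining two classical devices, the first-return map and the shift of Hilbert's hotel.

\section{Yoshida's invariant.}\label{sec2}

We write $\mathbb R_+,\mathbb Q_+$ for the sets of positive real and positive rational numbers.
For $\mathbf a,\mathbf x\in\mathbb R_+^r$, consider Barnes' zeta function
\begin{equation*}
\zeta(s,\mathbf a,\mathbf x):=\sum_{m_1,\dots,m_r\geq0}\Bigl(\sum_{p=1}^r(x_p+m_p)a_p\Bigr)^{-s}\qquad(\mathrm{Re}(s)>r).
\end{equation*}
It extends to a holomorphic function of $(s,\mathbf a)$ on the domain $s\neq1,\dots,r$, $\mathrm{Re}(a_p)>0$, and
\begin{equation}\label{barnes}
\zeta(0,\mathbf a,\mathbf x)=(-1)^r\sum_{\substack{l_1,\dots,l_r\geq0\\ l_1+\dots+l_r=r}}\ \prod_{p=1}^r\frac{B_{l_p}(x_p)}{l_p!}\,a_p^{l_p-1},
\end{equation}
where the $B_l$ are the Bernoulli polynomials.
Both classical facts are obtained by expanding the integrand of
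$\Gamma(s)\zeta(s,\mathbf a,\mathbf x)=\int_0^\infty u^{s-1}\prod_p\frac{e^{-x_pa_pu}}{1-e^{-a_pu}}\,du$
at $u=0$ (cf.\ \cite[Proposition 1 and its Corollary]{Shin1}).
The multiple gamma function is $\exp(\zeta'(0,\mathbf a,\mathbf x))$.

Let $\mathcal O$ be the ring of integers of $F$, $F_+$ the group of totally positive elements, and $\mathcal O_+^\times$ the group of totally positive units.
We abbreviate $z^{(k)}:=\iota_k(z)$ and view $F$ as a dense subset of $\mathbb R^n$.

\begin{dfn}
A \emph{cone} is a set $C(\mathbf w):=\mathbb Q_+w_1+\dots+\mathbb Q_+w_r$, where $r\geq1$ and the \emph{basis} $\mathbf w=(w_1,\dots,w_r)$ consists of linearly independent elements of $\mathcal O$.
A \emph{Shintani domain} is a finite disjoint union $D$ of cones with totally positive bases such that $F_+=\coprod_{\epsilon\in\mathcal O_+^\times}\epsilon D$.
\end{dfn}

Such domains exist by \cite[Proposition 4]{Shin1}.
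Cones are usually taken with real coefficients, but only their points in $F$ enter the definitions below.

Fix a nonzero integral ideal $\mathfrak m$, and let $C_\mathfrak f$ be the ray class group modulo $\mathfrak f=\mathfrak m\infty_1\dotsm\infty_n$.
Let $h^+$ be the narrow class number.
For each prime $\mathfrak p$ fix a totally positive generator $\pi_\mathfrak p$ of $\mathfrak p^{h^+}$, and define $\pi_\mathfrak b$ for all fractional ideals $\mathfrak b$ by multiplicativity.
Given $c\in C_\mathfrak f$, choose a Shintani domain $D$ and an integral ideal $\mathfrak a_c$ such that $\mathfrak a_c\mathfrak m$ lies in the narrow ideal class of $c$. Put
\begin{equation*}
A=A(c;D,\mathfrak a_c):=\{z\in D\cap(\mathfrak a_c\mathfrak m)^{-1}\mid z\mathfrak a_c\mathfrak m\in c\}.
\end{equation*}

\begin{dfn}[{\cite[Chapter III]{Yo}, with $W$ normalized as in \cite{Ka1,Ka2}}]\label{defX}
We set $X(c,\iota_i;D,\mathfrak a_c):=G_i+W_i+V_i$, where
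\begin{gather}
G_i:=\Bigl[\frac{d}{ds}\sum_{z\in A}(z^{(i)})^{-s}\Bigr]_{s=0},\qquad
W_i:=-\frac{\log\pi_{\mathfrak a_c\mathfrak m}^{(i)}}{h^+}\Bigl[\sum_{z\in A}(z^{(i)})^{-s}\Bigr]_{s=0},\notag\\
V_i:=\frac2n\sum_{k=1}^nv_{i,k}-\frac1{n^2}\sum_{k,k'=1}^nv_{k,k'},\label{V}\\
v_{i,k}:=\Bigl[\frac{d}{ds}\sum_{z\in A}\Bigl((z^{(i)}z^{(k)})^{-s}-(z^{(i)})^{-s}-(z^{(k)})^{-s}\Bigr)\Bigr]_{s=0}.\label{v}
\end{gather}
\end{dfn}

The values at $s=0$ are taken after analytic continuation, whose existence is reproved in \S 3.
Since $v_{i,k}=v_{k,i}$ and $v_{k,k}=0$, formula (\ref{V}) agrees with the one in \cite[\S 2]{Ka1}.
We drop $D,\mathfrak a_c$ from the notation when they are understood.

\section{The monomial relations.}

Let $c_j\in C_\mathfrak f$ correspond, under the Artin isomorphism, to the complex conjugation at $\iota_j$ of the ray class field modulo $\mathfrak f$.
Then $c_j^2=1$, and the product formula for the local Artin symbols gives
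\begin{equation}\label{cft}
(\alpha)\in\prod_{j:\ \alpha^{(j)}<0}c_j\qquad(\alpha\in F^\times,\ \alpha\equiv1\ \mathrm{mod}^*\,\mathfrak m).
\end{equation}

\begin{thm}[{Kashio \cite[Theorem 2]{Ka1}}]\label{main}
Let $n\geq2$, $c\in C_\mathfrak f$ and $1\leq j\leq n$.
For any Shintani domains $D,D'$ and any choice of $\mathfrak a_c,\mathfrak a_{c_jc}$, there are $\epsilon\in\mathcal O_+^\times$ and $m\in\mathbb N$ such that
\begin{equation*}
\exp(X(c,\iota_i;D,\mathfrak a_c))\cdot\exp(X(c_jc,\iota_i;D',\mathfrak a_{c_jc}))=\iota_i(\epsilon)^{\frac1m}\qquad\text{for all }i\neq j.
\end{equation*}
\end{thm}

As in Kashio's proof, $j$ is fixed first and one pair $(\epsilon,m)$ serves for all $i\neq j$.
Remark \ref{dep} shows that the dependence on $j$ cannot be removed.
We renumber the embeddings so that $j=n$, and work in the group
\begin{equation*}
\Omega:=\{z\in F\mid z^{(1)},\dots,z^{(n-1)}>0\}.
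\end{equation*}
A \emph{polyhedral set} will mean a finite disjoint union of cones whose bases lie in $\Omega$.

\begin{lmm}\label{key}
Let $D,D'$ be any Shintani domains and let $\nu\in\Omega$ satisfy $\nu^{(n)}<0$.
Then there are polyhedral sets $P_1,\dots,P_T$ and units $\epsilon_1,\dots,\epsilon_T\in\mathcal O_+^\times$ such that
\begin{equation*}
\coprod_{t=1}^TP_t=D\sqcup\nu D'\sqcup\coprod_{t=1}^T\epsilon_tP_t,
\end{equation*}
all the unions being disjoint.
\end{lmm}

The proof is in \S\ref{sec4}.
To illustrate the statement, let $n=2$, $\nu\in\mathcal O$ and $D=D'=C(1)\sqcup C(1,\epsilon_1)$, where $\epsilon_1$ generates $\mathcal O_+^\times$ and $\epsilon_1^{(2)}<1$.
Then the single set $P_1=C(1)\sqcup C(1,\nu)\sqcup C(\nu)$ suffices.

We next extend $G_i+V_i$ across the wall $z^{(n)}=0$.
Call a subset of $\Omega$ \emph{admissible} if it is a finite disjoint union of sets
\begin{equation*}
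L(\mathbf w,\mathbf x):=\Bigl\{\sum_{p=1}^r(x_p+m_p)w_p\Bigm| m_1,\dots,m_r\in\mathbb Z_{\geq0}\Bigr\},
\end{equation*}
with $\mathbf x\in\mathbb Q_+^r$ and linearly independent \emph{generators} $w_1,\dots,w_r\in\Omega$.
If $A$ is admissible, so is $\alpha A$ for $\alpha\in\Omega$.

\begin{lmm}\label{adm}
Put $\mathfrak b:=\mathfrak a_c\mathfrak m$ and
\begin{equation*}
\Lambda:=\{z\in\Omega\cap\mathfrak b^{-1}\mid z\mathfrak b\in c\text{ if }z^{(n)}>0,\ \ z\mathfrak b\in c_nc\text{ if }z^{(n)}<0\}.
\end{equation*}
Then $\Lambda$ is stable under $\mathcal O_+^\times$, and $\Lambda\cap P$ is admissible for every polyhedral set $P$.
\end{lmm}

\begin{proof}
The first assertion is immediate.
Let $z\in\Lambda$ and $z'\in\Omega$ with $z'-z\in\mathcal O$.
Then $z'\in\mathfrak b^{-1}$ and $z'/z-1\in\mathfrak b(z\mathfrak b)^{-1}$.
Since $\mathfrak m$ divides $\mathfrak b$ and is prime to $z\mathfrak b$, we have $z'/z\equiv1\ \mathrm{mod}^*\,\mathfrak m$, so $z'\in\Lambda$ by (\ref{cft}).
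Hence, for a cone $C(\mathbf w)$ with basis in $\Omega$, the set $\Lambda\cap C(\mathbf w)$ is the disjoint union of the $L(\mathbf w,\mathbf x)$ with $\mathbf x\in(\mathbb Q\cap(0,1])^r$ and $\sum_px_pw_p\in\Lambda$.
There are finitely many such $\mathbf x$ because $\mathfrak b^{-1}$ is a lattice.
\end{proof}

Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$, and put $\langle z,\mathbf y\rangle:=\sum_kz^{(k)}y_k$.
For an admissible set $A$, consider
\begin{equation*}
\zeta_A(s,\mathbf y):=\sum_{z\in A}\langle z,\mathbf y\rangle^{-s}.
\end{equation*}
This is a finite sum of Barnes zeta functions as long as $\langle w,\mathbf y\rangle>0$ for all the generators $w$, and in particular for $\mathbf y$ near $\mathbf e_i$ with $i<n$.
By (\ref{barnes}), we then have
\begin{equation*}
\zeta_A(0,\mathbf y)=R_A(\mathbf y),
\end{equation*}
where $R_A$ is a rational function, homogeneous of degree $0$, whose denominator is a product of forms $\langle w,\mathbf y\rangle$.
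A rational function is determined by its values near $\mathbf e_1$, so $R_A$ depends only on the set $A$.
No conjugate of a generator vanishes, so $R_A$ is regular at every $\mathbf e_k$, including $\mathbf e_n$.
The coefficients in (\ref{barnes}) are rational, so there is an element $Z(A)\in F$ with
\begin{equation*}
R_A(\mathbf e_k)=Z(A)^{(k)}\qquad(1\leq k\leq n).
\end{equation*}

For $1\leq i,k\leq n$ we introduce the rational differential
\begin{equation*}
\omega_{i,k}(A):=R_A(\mathbf e_i+u\mathbf e_k)\,\frac{du}u.
\end{equation*}
Its residues at $0$ and $\infty$ are $Z(A)^{(i)}$ and $-Z(A)^{(k)}$.
Its other poles are among the real numbers $-w^{(i)}/w^{(k)}$, where $w$ runs over the generators.
The residue theorem gives
\begin{equation}\label{res}
\sum_{\lambda\in\mathbb R^\times}\Res_{u=\lambda}\omega_{i,k}(A)=Z(A)^{(k)}-Z(A)^{(i)}.
\end{equation}

\begin{dfn}
For an admissible set $A$, put
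\begin{equation*}
v_{i,k}(A):=-\frac12\sum_{\lambda\in\mathbb R^\times}\Res_{u=\lambda}\bigl(\log|u|\cdot\omega_{i,k}(A)\bigr),
\end{equation*}
where $\log|u|$ is continued holomorphically from the real axis to a neighborhood of $\lambda$.
Define $V_i(A)$ from these numbers by (\ref{V}), and put
\begin{equation*}
Y_i(A):=\zeta_A'(0,\mathbf e_i)+V_i(A)\qquad(i<n).
\end{equation*}
\end{dfn}

All of $R_A$, $Z(A)$, $\omega_{i,k}(A)$ and $Y_i(A)$ are additive for disjoint unions, because $\zeta_A$ is.
When the numbers $-w_p^{(i)}/w_p^{(k)}$ are distinct, the residues of $\omega_{i,k}(L(\mathbf w,\mathbf x))$ at these points are the formal multiple zeta values used in \cite{Ka1}. We never need to compute them.

\begin{lmm}\label{agree}
If $A$ is admissible with totally positive generators, then $v_{i,k}(A)$ equals the number {\rm(\ref{v})}.
In particular, $G_i+V_i=Y_i(A)$ for $i<n$ in Definition \ref{defX}.
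\end{lmm}

\begin{proof}
For $a,b>0$ and $\mathrm{Re}(s)>0$, Euler's beta integral gives
\begin{equation*}
\frac{\Gamma(s)^2}{\Gamma(2s)}(ab)^{-s}=\int_0^\infty\frac{u^{s-1}\,du}{(a+ub)^{2s}}=\int_0^1\bigl((a+ub)^{-2s}+(ua+b)^{-2s}\bigr)u^{s-1}du.
\end{equation*}
Put $H(s,u):=\zeta_A(2s,\mathbf e_i+u\mathbf e_k)+\zeta_A(2s,u\mathbf e_i+\mathbf e_k)$.
Summing over $A$ for large $\mathrm{Re}(s)$, we get
\begin{equation*}
\sum_{z\in A}(z^{(i)}z^{(k)})^{-s}=\frac{\Gamma(1+2s)}{2\Gamma(1+s)^2}\Bigl(H(s,0)+s\int_0^1\bigl(H(s,u)-H(s,0)\bigr)u^{s-1}du\Bigr).
\end{equation*}
Since $H$ is analytic in $(s,u)$ for $2s\neq1,\dots,n$ and $0\leq u\leq1$, the right side continues to $\mathrm{Re}(s)>-\frac12$ away from these values of $s$.
The gamma factor is $\frac12+O(s^2)$, and the derivative of $\frac12H(s,0)$ at $0$ is $\zeta_A'(0,\mathbf e_i)+\zeta_A'(0,\mathbf e_k)$.
Thus, with $f(u):=R_A(\mathbf e_i+u\mathbf e_k)$, the number (\ref{v}) is one half of the left side of
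\begin{equation}\label{keyhole}
\int_0^1\bigl(f(u)+f(1/u)-f(0)-f(\infty)\bigr)\frac{du}u=-\sum_{\lambda<0}\Res_{u=\lambda}\Bigl(f(u)\log(-u)\frac{du}u\Bigr).
\end{equation}
(This integral expression is Shintani's \cite[Proposition 1]{Shin2}.)

All poles of $f$ on $\mathbb P^1(\mathbb C)$ lie in $(-\infty,0)$, and it remains to check (\ref{keyhole}) for rational functions with this property.
Both sides are linear in $f$, and both vanish for $f=1$ and for $f=1/(1+u)$.
So we may assume $f(0)=f(\infty)=0$.
The left side is then $\int_0^\infty f(u)\,du/u$, and (\ref{keyhole}) is its usual evaluation by a keyhole contour around the positive axis.
\end{proof}

The scaling law below goes back to \cite[Chapter III]{Yo} and \cite[Lemma 6]{Ka1}.

\begin{lmm}\label{scale}
Let $A$ be admissible and $\alpha\in\Omega$.
\begin{enumerate}
\item[\rm(i)] We have $Z(\alpha A)=Z(A)$, and $\omega_{i,k}(\alpha A)$ is the pullback of $\omega_{i,k}(A)$ under $u\mapsto(\alpha^{(k)}/\alpha^{(i)})u$.
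\item[\rm(ii)] If $\alpha$ is a unit or $Z(A)\in\mathbb Q$, then
\begin{equation*}
Y_i(\alpha A)=Y_i(A)-\frac{\Tr_{F/\mathbb Q}Z(A)}n\log\alpha^{(i)}\qquad(i<n).
\end{equation*}
\end{enumerate}
\end{lmm}

\begin{proof}
The series shows that $R_{\alpha A}(\mathbf y)=R_A(\alpha^{(1)}y_1,\dots,\alpha^{(n)}y_n)$, so (i) follows from homogeneity.

Write $l_k:=\log|\alpha^{(k)}|$ and $Z_k:=Z(A)^{(k)}$, and let $\bar l,\bar Z$ be their means over $k$.
The substitution in (i) shifts $\log|u|$ by $l_k-l_i$, so (\ref{res}) yields
\begin{equation*}
2v_{i,k}(\alpha A)-2v_{i,k}(A)=(l_i-l_k)(Z_i-Z_k).
\end{equation*}
The mean of the right side over $k$ is $(l_i-\bar l)(Z_i-\bar Z)+\gamma$, where $\gamma:=\frac1n\sum_k(l_k-\bar l)(Z_k-\bar Z)$. Its mean over both indices is $2\gamma$.
Hence $V_i(\alpha A)-V_i(A)=(l_i-\bar l)(Z_i-\bar Z)$.
Moreover $\zeta_{\alpha A}'(0,\mathbf e_i)-\zeta_A'(0,\mathbf e_i)=-Z_il_i$.
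Adding these, we find
\begin{equation*}
Y_i(\alpha A)-Y_i(A)=-\bar Zl_i-\bar l\,(Z_i-\bar Z),
\end{equation*}
and the last term vanishes under either hypothesis of (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ideal $\mathfrak a_{c_nc}\mathfrak a_c^{-1}$ lies in the narrow class of $c_n$.
By (\ref{cft}), it has a generator $\nu\in\Omega$ with $\nu^{(n)}<0$.
Put $A:=A(c;D,\mathfrak a_c)$ and $A':=A(c_nc;D',\mathfrak a_{c_nc})$.
With $\Lambda$ as in Lemma \ref{adm}, we have $\Lambda\cap D=A$ and $\Lambda\cap\nu D'=\nu A'$. Thus $A$ and $A'$ are admissible, with totally positive generators.
Intersect the equality of Lemma \ref{key} with $\Lambda$, and put $A_t:=\Lambda\cap P_t$.
We see that every additive function $\Phi$ of admissible sets satisfies
\begin{equation}\label{master}
\Phi(A)+\Phi(\nu A')=\sum_{t=1}^T\bigl(\Phi(A_t)-\Phi(\epsilon_tA_t)\bigr).
\end{equation}
Let $i<n$. We apply (\ref{master}) three times.

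First take $\Phi=Z$. Lemma \ref{scale}-(i) gives $Z(A')=-Z(A)$.

Next take $\Phi=\sum_{\lambda<0}\Res_{u=\lambda}\omega_{i,n}$.
By Lemma \ref{scale}-(i) this is invariant under $\mathcal O_+^\times$, so the right side of (\ref{master}) is $0$.
The numbers $-w^{(i)}/w^{(n)}$ are positive for the generators of $\nu A'$ and negative for those of $A$.
Hence $\Phi(\nu A')=0$, and $\Phi(A)=Z(A)^{(n)}-Z(A)^{(i)}$ by (\ref{res}).
So all conjugates of $Z(A)$ are equal, that is, $q:=Z(A)\in\mathbb Q$.

Finally take $\Phi=Y_i$. Since $Z(A')=-q$ is rational, Lemma \ref{scale}-(ii) applies on both sides and gives
\begin{equation*}
Y_i(A)+Y_i(A')+q\log\nu^{(i)}=\sum_{t=1}^T\frac{\Tr_{F/\mathbb Q}Z(A_t)}n\log\epsilon_t^{(i)}.
\end{equation*}
The two $W$-terms add up to $\frac q{h^+}\log\pi_{(\nu)}^{(i)}$, and $\theta:=\pi_{(\nu)}^2\nu^{-2h^+}$ is a totally positive unit.
By Lemma \ref{agree}, we conclude that
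\begin{equation*}
X(c,\iota_i;D,\mathfrak a_c)+X(c_nc,\iota_i;D',\mathfrak a_{c_nc})
=\frac q{2h^+}\log\theta^{(i)}+\sum_{t=1}^T\frac{\Tr_{F/\mathbb Q}Z(A_t)}n\log\epsilon_t^{(i)}.
\end{equation*}
The coefficients are rational, and neither they nor the units $\theta,\epsilon_t$ depend on $i$.
Taking a common denominator $m$ proves the theorem.
\end{proof}

The consequence for Stark units stated in \cite[\S 1]{Ka1} follows at once.

\begin{crl}
Let $K/F$ be an abelian extension of conductor dividing $\mathfrak f$ in which the place $\iota_j$ splits completely, and let $\Sigma\subset C_\mathfrak f$ be a fiber of the Artin map $C_\mathfrak f\to\mathrm{Gal}(K/F)$.
Then there are $\epsilon\in\mathcal O_+^\times$ and $m\in\mathbb N$ with $\prod_{c\in\Sigma}\exp(X(c,\iota_i))=\iota_i(\epsilon)^{1/m}$ for all $i\neq j$.
\end{crl}

\begin{proof}
We have $c_j\Sigma=\Sigma$. Multiply the relations of Theorem \ref{main} over $c\in\Sigma$ and take the square root.
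\end{proof}

\begin{rmk}\label{dep}
In general no single pair $(\epsilon,m)$ works for all $j$.
Let $F=\mathbb Q(\sqrt5)$, $\iota_1=\mathrm{id}$, $\mathfrak m=(4)$, and $\mathfrak a_c=\mathcal O$ for all $c$.
Put $\eta:=\frac{3+\sqrt5}2$ and $w:=4+\sqrt5$.
The units congruent to $1$ modulo $4$ are the powers of $\eta^3$, so the classes $1,c_1,c_2$ are distinct.
By (\ref{cft}), $(w)=(-13-6\sqrt5)\in c_1$ and $(3w)\in c_2$.
For $D=C(w)\sqcup C(w,\eta w)$, the ray $C(w)$ therefore contributes $\emptyset$, $L(w,\frac14)$, $L(w,\frac34)$ to the classes $1,c_1,c_2$, with $Z=0,\frac14,-\frac14$ respectively.
Replacing this ray by $C(\eta w)$ changes
\begin{equation*}
\bigl(X(1,\iota_2)+X(c_1,\iota_2)\bigr)+\bigl(X(1,\iota_1)+X(c_2,\iota_1)\bigr)
\end{equation*}
by $-\frac14\log\eta^{(2)}+\frac14\log\eta^{(1)}\neq0$.
A pair $(\epsilon,m)$ common to $j=1,2$ would make this sum $0$, which cannot happen for both domains.
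\end{rmk}

\section{Proof of Lemma \ref{key}.}\label{sec4}

Put $\Delta:=D\sqcup\nu D'$, so that $\Omega=\coprod_{\epsilon\in\mathcal O_+^\times}\epsilon\Delta$.
We shall construct a polyhedral set $P$ which meets each orbit of $\mathcal O_+^\times$ in an infinite sequence starting in $\Delta$, and then move every point one step along its sequence.

We begin with two elementary observations.
First, polyhedral sets are closed under finite unions, intersections and differences.
Indeed, finitely many cones are described by sign conditions on finitely many $\mathbb Q$-linear forms on $F$.
The signs of all these forms cut the given cones into relatively open convex cells, and each cell can be triangulated into cones.
The new bases lie in the closures of the old cones, hence in $\Omega$.

Second, for $M\geq1$ put
\begin{equation*}
\Omega_M:=\{z\in\Omega\mid |z^{(k)}|\leq Mz^{(i)}\text{ for all }k\leq n,\ i<n\}.
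\end{equation*}
Every polyhedral set lies in some $\Omega_M$, since it suffices to check the inequalities on the bases.
Conversely, every $\Omega_M$ lies in a polyhedral set.
To see this, note that the real solutions of these inequalities with first coordinate $1$ form a compact subset of $\mathbb R_+^{n-1}\times\mathbb R$.
As $F$ is dense in $\mathbb R^n$, this subset is covered by finitely many open real cones, each spanned by $n$ independent elements of $\Omega$.

By Dirichlet's unit theorem there is $\kappa>1$ such that, for every $\mathbf y\in\mathbb R_+^n$ with $y_1\dotsm y_n=1$, some $\epsilon\in\mathcal O_+^\times$ satisfies
\begin{equation}\label{dir}
\kappa^{-1}y_k\leq\epsilon^{(k)}\leq\kappa y_k\qquad(1\leq k\leq n).
\end{equation}
Choose a polyhedral set $Q\supset\Delta\cup\Omega_{\kappa^2}$.
Then choose $M>\kappa$ such that $Q\subset\Omega_M$ and
\begin{equation}\label{away}
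z^{(i)}\leq M|z^{(n)}|\qquad(z\in\Delta,\ i<n).
\end{equation}
The latter is possible because the last coordinate has constant sign on the basis of each cone of $\Delta$.
Let $U:=\{\epsilon\in\mathcal O_+^\times\mid\epsilon Q\cap Q\neq\emptyset\}$.
We need three estimates.

\medskip
\noindent(a) \emph{For $0<a<b$, only finitely many $\epsilon\in U$ satisfy $a\leq\epsilon^{(n)}\leq b$.}

If $z$ and $\epsilon z$ both lie in $\Omega_M$, then $\epsilon^{(i)}\leq M^2\epsilon^{(k)}$ for $i,k<n$.
Also $\epsilon^{(1)}\dotsm\epsilon^{(n-1)}\leq1/a$.
So all conjugates of the algebraic integer $\epsilon$ are bounded.

\medskip
\noindent(b) \emph{For each $z\in Q$ there is $\epsilon\in U$ with $\epsilon z\in Q$ and $M^{-n}\leq\epsilon^{(n)}<1$.}

Let $g$ be the geometric mean of $z^{(1)},\dots,z^{(n-1)}$, and apply (\ref{dir}) to
\begin{equation*}
\mathbf y=(Mg/z^{(1)},\dots,Mg/z^{(n-1)},M^{1-n}).
\end{equation*}
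The bounds on $\epsilon^{(n)}$ hold because $M>\kappa$ and $n\geq2$.
For $i<n$ we have $\kappa^{-1}Mg\leq(\epsilon z)^{(i)}\leq\kappa Mg$, while $|(\epsilon z)^{(n)}|<|z^{(n)}|\leq Mg$.
Hence $\epsilon z\in\Omega_{\kappa^2}\subset Q$.

\medskip
\noindent(c) \emph{If $\epsilon\in\mathcal O_+^\times$, $\epsilon^{(n)}>1$ and $\epsilon\Delta$ meets $Q$, then $\epsilon\in U$ and $\epsilon^{(n)}<M^2$.}

We have $\epsilon\in U$ since $\Delta\subset Q$.
Take $i<n$ with $\epsilon^{(i)}<1$, and $z\in\Delta$ with $\epsilon z\in Q$.
By (\ref{away}), $\epsilon^{(n)}|z^{(n)}|\leq M\epsilon^{(i)}z^{(i)}<M^2|z^{(n)}|$.

\medskip
Now put
\begin{equation*}
P:=Q\setminus\bigcup_{\epsilon^{(n)}>1}\epsilon\Delta=Q\cap\coprod_{\epsilon^{(n)}\leq1}\epsilon\Delta,
\end{equation*}
where $\epsilon$ runs over $\mathcal O_+^\times$.
By (a) and (c), only finitely many of the removed sets meet $Q$, so $P$ is polyhedral.

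Fix $d\in\Delta$ and consider the units $\eta\in\mathcal O_+^\times$ with $\eta d\in P$.
They belong to $U$, and their last coordinates are distinct numbers in $(0,1]$, one of which is $1$.
By (a), only finitely many of these numbers exceed any given positive bound. By (b), there is no smallest one.
So these units form an infinite sequence $\eta_0=1,\eta_1,\eta_2,\dots$ with decreasing last coordinates.
The shifts $\eta_ld\mapsto\eta_{l+1}d$, taken for all $d\in\Delta$, define a bijection
\begin{equation*}
\varphi\colon P\longrightarrow P\setminus\Delta.
\end{equation*}

By construction $\varphi(z)=\epsilon z$, where $\epsilon$ has the largest last coordinate among the elements of $\mathcal O_+^\times$ with $\epsilon^{(n)}<1$ and $\epsilon z\in Q$.
Using (a), list the elements of $U$ with $M^{-n}\leq\epsilon^{(n)}<1$ as $\epsilon_1,\dots,\epsilon_T$, in decreasing order of the last coordinate.
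By (b), $P$ is the disjoint union of the polyhedral sets
\begin{equation*}
P_t:=(P\cap\epsilon_t^{-1}Q)\setminus\bigcup_{t'<t}\epsilon_{t'}^{-1}Q\qquad(1\leq t\leq T),
\end{equation*}
and $\varphi$ is multiplication by $\epsilon_t$ on $P_t$.
Therefore $\coprod_tP_t=P=\Delta\sqcup\varphi(P)=\Delta\sqcup\coprod_t\epsilon_tP_t$, as required.
\qed

\begin{thebibliography}{Shin2}

\bibitem[CDG]{CDG} Charollois, P., Dasgupta, S.\ and Greenberg, M., Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method,
\textit{Comment.\ Math.\ Helv.} \textbf{90} (2015), 435--477 (arXiv:1411.0954).

\bibitem[Ka1]{Ka1} Kashio, T., On the algebraicity of some products of special values of Barnes' multiple gamma function, arXiv:1510.01141.
Numbered references are to the arXiv text.

\bibitem[Ka2]{Ka2} Kashio, T., On the ratios of Barnes' multiple gamma functions to the $p$-adic analogues, arXiv:1703.10411.

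\bibitem[Shin1]{Shin1} Shintani, T., On evaluation of zeta functions of totally real algebraic number fields at non-positive integers,
\textit{J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ IA Math.} \textbf{23} (1976), 393--417.

\bibitem[Shin2]{Shin2} Shintani, T., On values at $s=1$ of certain $L$ functions of totally real algebraic number fields,
\textit{Algebraic Number Theory (Kyoto, 1976)}, Tokyo, 1977, 201--212.

\bibitem[Ya]{Ya} Yamamoto, S., On Shintani's ray class invariant for totally real number fields,
\textit{Math.\ Ann.} \textbf{346} (2010), 449--476 (arXiv:0805.4282).

\bibitem[Yo]{Yo} Yoshida, H., \textit{Absolute CM-Periods},
Mathematical Surveys and Monographs \textbf{106}, Amer.\ Math.\ Soc., 2003.

\end{thebibliography}
\end{document}
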